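\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage[colorlinks]{hyperref}

\title{A Lorentz Invariant Phenomenological Model of Quantum Gravity with Optimal Weak-Field Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}

A coupling of fermions to a $2$-form built from the Weyl tensor has been proposed as the signature of a Lorentz invariant granularity of space-time. We show that every continuous covariant $2$-form of this kind vanishes. We also show that the original model, even with its signs left undetermined, can have a flat limit only for exponents that make it unobservable. We then construct a model that uses $k\geq1$ derivatives of the Weyl tensor. It is single valued, covers all Petrov types, needs no external frame and vanishes in the flat limit. In generic weak static fields it splits the spin states of a fermion at rest by an amount proportional to the power $1/(k+1)$ of the field strength, and we prove that no coupling with $k$ derivatives and a flat limit has a smaller power. For $k=1$ and a simple laboratory source, the splitting is $5\times10^{-19}$ eV at unit coupling.

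\section{Motivation}

A granularity of space-time that selects a rest frame is hard to reconcile with observation, because radiative corrections magnify its effects \cite{Collins}. Corichi and Sudarsky \cite{CS} suggested that a Lorentz invariant granularity could show up instead through couplings of matter to the Weyl tensor $W_{\mu\nu\rho\sigma}$. In the model presented by Bonder \cite{Bonder} and by Bonder and Sudarsky \cite{BS08}, fermions couple to the $2$-forms
\begin{equation}\label{old}
|\lambda|^{1/2}\left(\frac{|\lambda|^{1/2}}{M_{Pl}}\right)^{r}\Xi_{\mu\nu}
\end{equation}
and their duals, where $\lambda$ is a Weyl eigenvalue and $\Xi$ is its normalized eigenform. If the field strength is multiplied by $\varepsilon$, this term scales as $\varepsilon^{(1+r)/2}$. The condition $r>-1$ is imposed so that it disappears in the limit of flat space-time.

The model is restricted to Petrov type I, and the sign of each $\Xi$ is undetermined. Whether the signs can be fixed canonically and continuously, perhaps with derivatives of the curvature, was left open in Section 5 of \cite{BS08}. The later versions \cite{BS09,ABS} avoid the signs by using products of eigenforms of the electric and magnetic parts of $W$, and they led to a dedicated experiment \cite{Terrano}. Their effect vanishes in static fields and, as we explain below, depends on a choice of frame.

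Here we determine which scalings are possible and give a model for each of them. The main result is the following.

\begin{quote}
\emph{Let $k\geq1$. There is a covariant $2$-form, built from $W,\nabla W,\dots,\nabla^kW$, that vanishes in the flat limit and scales as $\varepsilon^{(1+r)/2}$ in generic weak static fields if and only if}
\begin{equation}\label{main}
r\geq\frac{1-k}{1+k}.
\end{equation}
\emph{For $k=0$ there is no single-valued one, and a many-valued one needs $r\geq1$.}
\end{quote}

Thus one derivative is necessary and sufficient for $r=0$, the case with no Planck suppression. Every $r>-1$ is reached with finitely many derivatives.

Several ingredients come from elsewhere. We use Petrov's normal form \cite{Exact} and the decomposition of tensors by boost weight \cite{Milson}. It is known that $W$ fixes its eigenforms only up to sign \cite{BS08,CHP}. The null components on which we rely are those that survive in Penrose's plane wave limit \cite{Penrose}, and our extremal principle is modeled on John's largest inscribed ellipsoid \cite{John}. A different timelike vector, built from the principal null directions alone, appears in \cite{Mucino}. To our knowledge, the bound (\ref{main}) and the model that attains it are new.

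\section{The proposal: Coupling Weyl and its derivatives to matter}

We use signature $(-+++)$ and $\hbar=c=1$. As in \cite{Bonder}, space-time is oriented and time oriented, and the fermions are test fields on a given macroscopic metric. The interaction is
\begin{equation}\label{L}
\mathcal{L}_f=-\frac12H_{\mu\nu}\,\bar\psi\sigma^{\mu\nu}\psi,\qquad\sigma^{\mu\nu}=\frac i2[\gamma^\mu,\gamma^\nu],
\end{equation}
with $H$ real. Write $\mathcal{W}=(W,\nabla W,\dots,\nabla^kW)$ for the curvature data at an event. A \emph{coupling of order $k$} is a rule $\mathcal{W}\mapsto H$ that commutes with proper orthochronous Lorentz transformations. It need not be polynomial. To include (\ref{old}) with all its sign choices, we call any Lorentz invariant set of pairs $(\mathcal{W},H)$ a \emph{many-valued} coupling. A coupling \emph{has a flat limit} if $H\to0$ whenever the orthonormal components of $\mathcal{W}$ tend to zero, in whatever manner.

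The first possibility to examine is $k=0$.

\medskip\noindent\textbf{(A)} \emph{A single-valued coupling of order zero vanishes for Petrov types I, D and O. If it is continuous, it vanishes identically.}\medskip

For these types there is an orthonormal tetrad in which the electric and magnetic parts of $W$ are both diagonal \cite{Exact}. The rotations by $\pi$ about its three spatial axes preserve $W$, so they preserve $H$. Each of the six components of $H$ changes sign under one of these rotations, and therefore $H=0$. Type I tensors are dense, which gives the second assertion.

The $2$-form of \cite{ABS} is a sum of terms proportional to $(\vec a\cdot\vec b)\,\vec a\times\vec b$, where $\vec a$ and $\vec b$ are eigenvectors of the electric and magnetic parts (see equations (23) and (24) there; \cite{BS09} uses the sign of $\vec a\cdot\vec b$). These terms vanish in the tetrad just described. Their nonzero value in the laboratory frame is thus a function of $W$ and of the four-velocity used to split it.

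The same argument shows that no number of derivatives fixes the signs in (\ref{old}) on all type I space-times. In a Kasner vacuum with distinct exponents the three rotations are isometries, so they preserve every $\nabla^jW$. A covariant $H$ has to be allowed to vanish at such events.

Next we find how large $H$ can be. For an observer with four-velocity $t$, let $\langle S,T\rangle_t$ be one half of the sum of the products of corresponding components of $S$ and $T$, in an orthonormal frame with time axis $t$. Let $\|T\|_t$ be the associated positive norm, and put
\begin{equation}
\mu_t=\max_{0\leq j\leq k}\|\nabla^jW\|_t^{1/(j+2)}.
\end{equation}
A flat limit implies that there are constants $K,M>0$ such that
\begin{equation}\label{reg}
\|H\|_t\leq KM\quad\mbox{whenever}\quad\mu_t\leq M.
\end{equation}
By covariance, the same constants serve for every observer. One expects $M\sim M_{Pl}$, but their values will not matter.

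Given a null vector $l$, choose orthonormal spacelike vectors $e_1,e_2$ orthogonal to it, set $e=(e_1+ie_2)/\sqrt2$, and define
\begin{align}
\Psi^{(j)}(l)&=2^{-j/2}\,l^{\alpha_1}\cdots l^{\alpha_j}\,l^\mu e^\nu l^\rho e^\sigma\,\nabla_{\alpha_1}\cdots\nabla_{\alpha_j}W_{\mu\nu\rho\sigma},\\
\phi(l)&=H_{\mu\nu}l^\mu e^\nu,\\
\kappa(l)&=\max_{0\leq j\leq k}|\Psi^{(j)}(l)|^{1/(j+2)}.
\end{align}
The moduli do not depend on the choice of $e_1,e_2$, and $\kappa(cl)=|c|\kappa(l)$.

Take $l=t+n$ and $\bar l=t-n$, with $n$ a unit spatial vector. The norms can equally be computed in the frame $(l/\sqrt2,\bar l/\sqrt2,e_1,e_2)$. The boost weight $b$ of a component is its number of $l$ slots minus its number of $\bar l$ slots. Passing to the observer $t'=(\gamma l+\gamma^{-1}\bar l)/2$ multiplies the component by $\gamma^b$.

An antisymmetric pair of indices has weight at most one, so the top weights of $H$ and $\nabla^jW$ are $1$ and $j+2$. The top part of $H$ has norm $|\phi|$. The top part of $\nabla^jW$ consists of four copies, up to sign, of a symmetric traceless $2\times2$ matrix. Its first row $(A,B)$ satisfies $A+iB=\Psi^{(j)}/2$, so this part has norm $|\Psi^{(j)}|$. Hence $\kappa(t+n)\leq\mu_t$ and, for $\gamma\geq1$,
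\begin{gather}
\|\nabla^jW\|_{t'}^2\leq\gamma^{2(j+2)}|\Psi^{(j)}(l)|^2+\gamma^{2(j+1)}\|\nabla^jW\|_t^2,\label{boostW}\\
\gamma|\phi(l)|\leq\|H\|_{t'}\leq\gamma\|H\|_t.\label{boostH}
\end{gather}

As $n$ varies, $\Psi^{(k)}$ describes a symmetric traceless tensor field on the sphere. This bundle is the square of the tangent bundle and has Euler number $4$. Thus $\Psi^{(k)}$ always has zeros, and it has at least four if they are all nondegenerate.

By a \emph{weak field} we mean a family $\mathcal{W}=\varepsilon\mathcal{W}_0+o(\varepsilon)$ with $\varepsilon\to0^+$. We call it \emph{nondegenerate} if all the zeros of $\Psi^{(k)}$ for $\mathcal{W}_0$ are nondegenerate. For $k=0$ this means type I. At each $n$ the linear map $\mathcal{W}_0\mapsto\Psi^{(k)}$ is onto the complex numbers, even on static vacuum data (see Section 3). By the transversality theorem, almost every $\mathcal{W}_0$ is therefore nondegenerate, and so is almost every static vacuum $\mathcal{W}_0$.

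\medskip\noindent\textbf{(B)} \emph{Any coupling of order $k$ with a flat limit, single valued or not, obeys $\|H\|_t=O(\varepsilon^{1/(k+1)})$ in every nondegenerate weak field.}\medskip

Suppose that $0<\mu_t\leq M/\sqrt2$. For $l=t+n$ let
\begin{equation}
S(l)=\max\left\{\kappa(l),\ \max_{0\leq j\leq k}\left(\frac{\|\nabla^jW\|_t}{M}\right)^{1/(j+1)}\right\}.
\end{equation}
Then $0<S\leq\mu_t$, so $\gamma=M/(\sqrt2S)\geq1$. With this $\gamma$, the right side of (\ref{boostW}) is at most $(2^{-j-2}+2^{-j-1})M^{2(j+2)}$. It follows that $\mu_{t'}\leq M$. Applying (\ref{reg}) to $t'$ and using (\ref{boostH}), we obtain
\begin{equation}\label{ceiling}
|\phi(l)|\leq\sqrt2\,K\,S(l).
\end{equation}

Now choose three zeros of $\Psi^{(k)}$ for $\mathcal{W}_0$. By the implicit function theorem they continue to zeros $l_1,l_2,l_3$ of $\Psi^{(k)}$ for small $\varepsilon$. In these directions only the terms with $j<k$ contribute to $\kappa$, so $S(l_A)=O(\varepsilon^{1/(k+1)})$. A nonzero $2$-form has at most two principal null directions, which are the zeros of $\phi$. Consequently $\max_A|\phi(l_A)|$ is a norm on $2$-forms, and $\|H\|_t\leq C\max_A|\phi(l_A)|$. The constant $C$ stays bounded because the three directions have distinct limits. This proves (B), and with it the necessity of (\ref{main}).

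For the model (\ref{old}), take a static type I field with nonzero eigenvalues. The three eigenforms and their duals are linearly independent, so (B) requires $r\geq1$ in every term that is present. The failure for $-1<r<1$ can be seen directly. Boost by $\gamma=\varepsilon^{-(3+r)/4}$ along a principal null direction of $W$ on which $\phi\neq0$. Then $W=O(\varepsilon^{(1-r)/4})$ tends to zero, while $H$ grows as $\varepsilon^{-(1-r)/4}$. In the remaining range, $r\geq1$, the effect on Earth at unit coupling is at most of order $|\lambda|/M_{Pl}\sim10^{-64}$ eV.

Inequality (\ref{ceiling}) also suggests a construction: $H$ should be dominated by $\kappa$ in every null direction. We first look for a vector with this property. Let
\begin{equation}\label{C}
\mathcal{C}=\{p\ \mbox{future causal or zero}:\ -p\cdot l\leq\kappa(l)\ \mbox{for all future null } l\}.
\end{equation}
This set is closed and convex, and it contains zero. Taking $l=t+n$ with $n$ opposite to the spatial part of $p$ gives, for any observer,
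\begin{equation}\label{pbound}
p^0+|\vec p\,|\leq\mu_t,
\end{equation}
so $\mathcal{C}$ is compact. Define the scalar
\begin{equation}
\nu=\max_{p\in\mathcal{C}}\sqrt{-p\cdot p}\ \leq\ \mu_t .
\end{equation}
If $\kappa$ vanishes in some direction, $\mathcal{C}$ contains no timelike vector and $\nu=0$. Otherwise $\mathcal{C}$ contains a small multiple of $t$ and $\nu>0$. In that case the maximizer is unique, since the midpoint of two distinct future timelike vectors of equal length is longer than either. From now on $p$ denotes the maximizer, and $u=p/\nu$. The curvature has thus supplied both an energy scale and a rest frame, and no eigenvalue problem is involved.

For $k\geq1$ and $\nu>0$ it also supplies a spatial vector,
\begin{equation}\label{w}
w_\alpha=(\delta_\alpha^\beta+u_\alpha u^\beta)\frac{\langle X,\nabla_\beta X\rangle_u}{N_{k-1}N_k},
\end{equation}
where $X=\nabla^{k-1}W$ and $N_j=\max\{\|\nabla^jW\|_u,\nu^{j+2}\}>0$. The Cauchy--Schwarz inequality gives $w\cdot w\leq1$. Let $\Theta_{\alpha\beta}=w_\alpha p_\beta-w_\beta p_\alpha$, and let $\widetilde\Theta$ be its dual, with the convention $\frac12\epsilon_{ijk}\widetilde\Theta_{jk}=\Theta_{0i}$. Our proposal is the Lagrangian (\ref{L}) with
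\begin{equation}\label{new}
H_{\alpha\beta}=\left(\frac{\nu}{M_{Pl}}\right)^{s}\left(\xi\,\Theta_{\alpha\beta}+\widetilde\xi\,\widetilde\Theta_{\alpha\beta}\right),\qquad s\geq0,
\end{equation}
and with $H=0$ when $\nu=0$. The real dimensionless constants $\xi$ and $\widetilde\xi$ may depend on the flavor.

\medskip\noindent\textbf{(C)} \emph{Equation (\ref{new}) is a single-valued coupling of order $k$, defined for all curvature data. For every observer,}
\begin{equation}\label{Hbound}
\|H\|_t\leq(|\xi|+|\widetilde\xi|)\,\mu_t\,(\mu_t/M_{Pl})^s,
\end{equation}
\emph{so it has a flat limit. For $s>0$ it is continuous everywhere. For $s=0$ it is continuous except possibly where $\kappa$ vanishes in exactly one null direction.}\medskip

Covariance follows from the uniqueness of $p$, since only $\mathcal{W}$, the metric and the orientations were used. In the frame $u$ we have $\|\Theta\|_u\leq\nu$. The boost from $u$ to $t$ has $\gamma=(p^0+|\vec p\,|)/\nu$, with components taken in the frame $t$. Then (\ref{boostH}) and (\ref{pbound}) give
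\begin{equation}\label{Tbound}
\|\widetilde\Theta\|_t=\|\Theta\|_t\leq p^0+|\vec p\,|\leq\mu_t,
\end{equation}
which proves (\ref{Hbound}).

For continuity, let $\mathcal{W}_i\to\mathcal{W}$, and put $p_i=0$ if $\nu_i=0$. Then $\kappa_i\to\kappa$ uniformly on the sphere. The $p_i$ are bounded and their limit points lie in $\mathcal{C}$, so $\limsup\nu_i\leq\nu$.

If $\nu>0$, then $\kappa$ has a positive minimum on the sphere, and $\kappa_i\geq(1-\delta_i)\kappa$ with $\delta_i\to0$. Thus $(1-\delta_i)p\in\mathcal{C}_i$, and $\nu_i\to\nu$. Every limit point of the $p_i$ is then a maximizer, so $p_i\to p$, and $H_i\to H$ by (\ref{w}).

If $\nu=0$, then $\nu_i\to0$. For $s>0$ this gives $H_i\to0$, because the $\Theta_i$ are bounded. For $s=0$, suppose that $\kappa$ vanishes in two directions. An element of $\mathcal{C}$ must be proportional to both, so $\mathcal{C}=\{0\}$. Hence $p_i\to0$, and $H_i\to0$ by (\ref{Tbound}). This proves (C).

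\section{Phenomenology ready expressions for static fields}

Consider a static space-time and let $t$ be the static observer. Time reflection is an isometry and $\kappa(-l)=\kappa(l)$, so $\kappa(t+n)=\kappa(t-n)$. The zeros of $\kappa$ come in pairs, and the exception in (C) cannot occur. Moreover, $\mathcal{C}$ is invariant under $\vec p\to-\vec p$. The unique maximizer is therefore
\begin{equation}\label{static}
p=\nu\,t,\qquad\nu=\min_n\kappa(t+n).
\end{equation}

Outside the sources, and to first order in the Newtonian potential $\Phi=\varepsilon\Phi_0$, we have $W_{0i0j}=\Phi_{ij}$, $W_{0ijk}=0$ and $W_{ijkl}=-\epsilon_{ijm}\epsilon_{kln}\Phi_{mn}$, where Latin subscripts on $\Phi$ denote derivatives. It follows that
\begin{equation}\label{newt}
\Psi^{(j)}=2^{1-j/2}(\vec n\cdot\vec\partial)^j(\vec e\cdot\vec\partial)^2\Phi,\qquad\|\nabla^jW\|_t=2|\partial^{j+2}\Phi|,
\end{equation}
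where $|\partial^{j+2}\Phi|^2$ is the sum of the squares of all the components. The derivatives of a harmonic function at a point are independent symmetric traceless tensors. Solid harmonics of degree $j+2$ and azimuthal number $\pm2$ about $\vec n$ give $\Psi^{(j)}$ any complex value. This is the surjectivity used in Section 2.

We call a static field \emph{generic} if three conditions hold for the expressions (\ref{newt}):
\begin{enumerate}
\item[(i)] the zeros $n_A$ of $\Psi^{(k)}$ are nondegenerate, and hence finite in number;
\item[(ii)] $\Psi^{(k-1)}(n_A)\neq0$ for every $A$;
\item[(iii)] the vector $\Phi_J\Phi_{iJ}$ is nonzero, where $J$ stands for $k+1$ summed indices.
\end{enumerate}
Condition (i) holds for almost every $\partial^{k+2}\Phi$. Given that tensor, (ii) and (iii) exclude only finitely many proper subspaces of the values of $\partial^{k+1}\Phi$. Almost all static data are thus generic.

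\medskip\noindent\textbf{(D)} \emph{In a generic static field, up to relative corrections that vanish with $\varepsilon$,}
\begin{equation}\label{nuw}
\nu=\min_A|\Psi^{(k-1)}(n_A)|^{1/(k+1)},\qquad w_i=\frac{\Phi_J\Phi_{iJ}}{|\partial^{k+1}\Phi|\,|\partial^{k+2}\Phi|}.
\end{equation}

For the upper bound on $\nu$, evaluate $\kappa$ at the exact zeros of $\Psi^{(k)}$, which tend to the $n_A$. By (ii) the term $j=k-1$ is of exact order $\varepsilon^{1/(k+1)}$, and it dominates the terms with smaller $j$. For the lower bound, let $n$ attain the minimum in (\ref{static}). There $|\Psi^{(k)}|\leq\nu^{k+2}=o(\varepsilon)$, so $n$ approaches the set of the $n_A$, while $\nu\geq|\Psi^{(k-1)}(n)|^{1/(k+1)}$. This gives the first formula. It implies that $N_k=\|\nabla^kW\|_t$ for small $\varepsilon$ and, because $|\Psi^{(k-1)}|\leq\|\nabla^{k-1}W\|_t$, that $N_{k-1}/\|\nabla^{k-1}W\|_t\to1$. The second formula then follows from (\ref{w}).

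By (iii), $\vec w$ has a nonzero limit. Unless both coupling constants vanish, $H$ is therefore of exact order $\varepsilon^{(1+s)/(k+1)}$, which corresponds to
\begin{equation}
r=\frac{1-k+2s}{1+k}.
\end{equation}
As $s$ runs over $[0,\infty)$ this covers the whole range (\ref{main}). Together with (A), (B) and (C), it completes the proof of the main result.

Where $H$ is nearly constant over the wave packet, we can use the non-relativistic Hamiltonian of Kosteleck\'y and Lane \cite{KL}, as was done in \cite{Bonder}. For a particle of mass $m$, and to first order in its momentum $\vec P$, the term (\ref{L}) contributes $\vec\sigma\cdot\vec D+(\vec P/m)\cdot(\vec\sigma\times\vec F)$. Here $D_i=\frac12\epsilon_{ijk}H_{jk}$ and $F_i=H_{0i}$, and convention dependent signs are absorbed in $\xi$ and $\widetilde\xi$. Hence
\begin{equation}\label{HNR}
\mathcal{H}_{NR}=\nu\left(\frac{\nu}{M_{Pl}}\right)^s\left[\widetilde\xi\,\vec\sigma\cdot\vec w+\xi\,\frac{\vec P}{m}\cdot(\vec\sigma\times\vec w)\right].
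\end{equation}
In terms of the tidal eigenvectors $\vec q^{\,(l)}$ of \cite{Bonder}, $\vec w=\sum_l(\vec w\cdot\vec q^{\,(l)})\,\vec q^{\,(l)}$. The projections $\vec w\cdot\vec q^{\,(l)}$ take the place of the undetermined signs.

Finally, we evaluate (\ref{HNR}) for $k=1$, where $r=s$, and a concrete source. Place four spheres of mass $m_s$ at a distance $d$ from the probe, along the directions $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$ and $(-1,-1,1)$. In the Legendre expansion of their potential the linear and quadratic terms cancel, and the cubic term is
\begin{equation}
-\beta\,x_1x_2x_3,\qquad\beta=\frac{20\,Gm_s}{\sqrt3\,d^4}.
\end{equation}
We treat the Earth as a static sphere, and let $\vec v$ be the vertical unit vector in these axes. The Earth contributes
\begin{equation}
\Phi_{ij}=\frac{\omega^2}{3}(\delta_{ij}-3v_iv_j),\qquad\omega=\sqrt{\frac{3GM_\oplus}{R_\oplus^3}}\simeq1.4\times10^{-18}\ \mbox{eV}.
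\end{equation}
For $m_s=10$ kg and $d=15$ cm its third derivatives are about $10^{-7}\beta$, and we neglect them. Equation (\ref{newt}) gives $|\Psi^{(0)}|^{1/2}=\omega\sin\theta$, where $\theta$ is the angle between $\vec n$ and $\vec v$. It also gives $|\Psi^{(1)}|^2=2\beta^2Q$, where $Q=|T_{ij}e_ie_j|^2$ and $T_{ij}=|\epsilon_{ijk}|n_k$.

Let $a\geq b\geq c$ be the squares of the components of $\vec n$, so that $a+b+c=1$. Since $Q$ is half the squared norm of the transverse traceless part of $T$,
\begin{align}
Q&=\tfrac12|T|^2-|T\vec n|^2+\tfrac14(\vec n\cdot T\vec n)^2\nonumber\\
&=1-4(ab+bc+ca)+9abc\nonumber\\
&=(a-b)^2(a+b-c)+c(a-c)(b-c).
\end{align}
The last line is the identity behind Schur's inequality. It shows that $Q$ vanishes only for $a=b=c$, or for $a=b$ and $c=0$. These directions form ten axes, the four body diagonals and the six face diagonals of a cube. It also shows that $Q$ grows quadratically away from each axis. The zeros are thus nondegenerate, and they survive small changes of the source.

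The direction that minimizes $\kappa$ obeys $(2\beta^2Q)^{1/6}\leq\omega$. It therefore lies within an angle $O(\omega^3/\beta)$ of one of the axes, and $\omega^3/\beta\simeq2\times10^{-12}$ for the values above. To this accuracy,
\begin{equation}\label{tetra}
\nu=\omega\sin\theta_{\min},\qquad\vec w=(v_2v_3,\,v_3v_1,\,v_1v_2),
\end{equation}
where $\theta_{\min}$ is the angle between the vertical and the nearest of the ten axes. For instance, $\vec v=(1,1,4)/\sqrt{18}$ gives $\sin\theta_{\min}=\sqrt{11}/6$ and $\vec w=(4,4,1)/18$. For $s=0$ the two spin states of a fermion at rest are then split by
\begin{equation}\label{split}
\Delta E=\frac{11\sqrt3}{54}\,|\widetilde\xi|\,\omega\simeq5\times10^{-19}\,|\widetilde\xi|\ \mbox{eV}.
\end{equation}

\section{Conclusions and Experimental Outlook}

The Weyl tensor alone does not give a continuous covariant $2$-form, and the eigenform model with undetermined signs has no flat limit for $r<1$. With $k\geq1$ derivatives, the coupling (\ref{new}) is unambiguous, has a flat limit and acts on fermions at rest in static fields. For $s=0$ its weak-field exponent is the best possible at each order. At unit coupling, the signal (\ref{split}) is some $45$ orders of magnitude above that of (\ref{old}) with $r=1$.

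The model remains phenomenological, since we have not derived it from a microscopic theory. We have also proved only continuity of $H$ in the curvature. Including the back reaction of the fermions on the metric would require a differentiable version.

The predicted scale is within experimental reach. A xenon comagnetometer has limited an anomalous splitting of the neutron spin states in the field of the Earth to $5.3\times10^{-22}$ eV \cite{Zhang}. The same resolution applied to (\ref{split}) would probe $|\widetilde\xi|\sim10^{-3}$ at $s=0$, or $s$ up to about $0.06$ at $|\widetilde\xi|=1$. Equation (\ref{tetra}) also provides a signature. Turning the source modulates the signal, and switches it off whenever one of the ten axes is vertical, although the force and the tidal field at the probe do not change.

These figures are estimates of sensitivity, and we do not claim a bound from existing data. The gradient of the Weyl tensor is dominated by nearby matter, so an actual test must include the apparatus in $\Phi$ and average (\ref{HNR}) over the sample. Some dependence of this kind is unavoidable: by (\ref{ceiling}), every coupling of order one with a flat limit is suppressed by a power of $M$ when $\Psi^{(0)}$ and $\Psi^{(1)}$ share three zeros. With a survey of the masses around the spins, the data of \cite{Terrano,Zhang} could be reanalyzed using (\ref{static}) and (\ref{HNR}).

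\end{document}
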